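\documentclass[a4paper,11pt]{amsart}
\usepackage{mathrsfs,amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
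\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Uniform rigidity for dimension data and homogeneous spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimension datum of a closed subgroup of a compact Lie group $G$ records the dimensions of its invariants in the irreducible representations of $G$. We show that the conclusion of Jun Yu's rigidity theorem for convergent sequences of dimension data is already forced by a number of representations bounded in terms of $G$ alone. Their degrees are at most linear in the degree of the equations of the limit subgroup, and this order is optimal. It follows that the number of conjugacy classes with a given dimension datum is uniformly bounded. We also prove a rigidity theorem for Laplace spectra in which the ambient group and the metric vary. It implies that isospectral sets of homogeneous Riemannian manifolds are compact, and that isospectral sets of naturally reductive ones are finite.
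\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group and $\widehat G$ its unitary dual. The \emph{dimension datum} of a closed subgroup $H$ is the function
\[\sD_H:\widehat G\to\bbZ,\qquad \rho\mapsto\dim V_\rho^H.\]
It was studied in \cite{LP}, \cite{Larsen} and \cite{AYY}. In the last of these papers it is shown that only finitely many conjugacy classes share a dimension datum. Yu \cite[Theorem 1.1]{Yu} proved a rigidity theorem: any sequence of closed subgroups has a subsequence $H_i$ for which $\sD_{H_i}$ converges pointwise to some $\sD_K$, with $[K_0,K_0]\subset H_i\subset K$ after conjugation.

This leaves open how much of $\sD_H$ has to agree with $\sD_K$ before such inclusions are forced. We answer this up to a constant depending only on $G$. Fix an embedding $G\subset\U(n)$ and put $V=\bbC^n$. The \emph{degree} of $\rho\in\widehat G$ is the least $N\geq0$ such that $\rho$ occurs in $(1\oplus V\oplus V^*)^{\otimes N}$. The \emph{height} $\hgt(K)$ of a closed subgroup is the least $N\ge1$ such that $K$ is cut out in $G$ by polynomials of degree at most $N$ in the matrix entries and their conjugates.

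\begin{theorem}\label{T:main}
There is a constant $C$, depending only on $G\subset\U(n)$, with the following property. For every function $d:\widehat G\to\bbZ$ there are a set $\Sigma\subset\widehat G$ with $|\Sigma|\le C$ and closed subgroups $K_1,\dots,K_r$, $0\le r\le C$, each with dimension datum $d$, such that:
\begin{enumerate}
\item If $H$ is a closed subgroup and $\sD_H=d$ on $\Sigma$, then for some $j$ and some $g\in G$,
\[[(K_j)_0,(K_j)_0]\subset gHg^{-1}\subset K_j.\]
\item If $d=\sD_K$, then $N=\max(\{1\}\cup\{\deg\rho:\rho\in\Sigma\})$ satisfies
\[\hgt(K)\le N\le C\hgt(K).\]
The first inequality holds for any finite $\Sigma$ with property (1).
\item In (1), suppose that $\sD_H\ne d$, and let $R$ be the least degree in which they differ. Then the Hausdorff distance between $gHg^{-1}$ and $K_j$, for the operator norm, lies between $1/R$ and $C/R$.
\end{enumerate}
\end{theorem}

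Yu's theorem follows by taking for $d$ the limit of a convergent sequence of dimension data. The size of $\Sigma$ cannot be bounded independently of $G$, since the trivial subgroup of a $k$-dimensional torus requires $k$ characters. We do not compute $C$. The closest quantitative result we know is due to Lauret and Miatello \cite{LM}. They determine the dimension datum of a finite subgroup of a connected semisimple group from finitely many values, whose number depends on the order of the subgroup.

The finiteness theorem of \cite{AYY} and the closedness of the set of dimension data \cite[Corollary 1.2]{Yu} now take the following uniform forms.

\begin{corollary}\label{C:fibres}
At most $C$ conjugacy classes of closed subgroups of $G$ have any given dimension datum.
\end{corollary}

\begin{corollary}\label{C:Helly}
A function $d:\widehat G\to\bbZ$ is a dimension datum if and only if, on each subset of $\widehat G$ with at most $C$ elements, it agrees with some dimension datum.
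\end{corollary}

Our second theorem dispenses with a fixed ambient group. By a \emph{homogeneous space} we mean a compact connected Riemannian manifold, possibly a point, with a transitive isometry group. We call it \emph{scalar} if, for some transitive isometric action of a compact connected Lie group, the Laplacian is a scalar on each isotypic component of the space of functions. Naturally reductive spaces, in particular normal homogeneous spaces, are scalar (see the end of Section \ref{S:cons}). So are all multiplicity-free spaces. We say that the spectra of $X_1,X_2,\dots$ \emph{converge} to a multiset $\cS$ if, for every $R$, the Laplace spectrum of $X_i$ agrees with $\cS$ on $[0,R]$, with multiplicities, for all large $i$.

\begin{theorem}\label{T:spectral}
Let $X_i$ be homogeneous spaces whose spectra converge to $\cS$. Assume that $\dim X_i$ is bounded, or that $|\cS\cap[0,R]|$ grows at most polynomially in $R$. After passing to a subsequence, there are a compact connected Lie group $G$, a closed subgroup $K$, and $G$-invariant Riemannian metrics $m_i\to m$ on $G/K$ such that:
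\begin{enumerate}
\item $m$ and all the $m_i$ have spectrum exactly $\cS$;
\item there are Riemannian submersions $X_i\to(G/K,m_i)$ which commute with the Laplacians.
\end{enumerate}
If the $X_i$ are scalar, one can take $m_i=m$ for all $i$, with $(G/K,m)$ scalar.
\end{theorem}

By Weyl's law, polynomial growth is necessary for (1).

\begin{corollary}\label{C:isospectral}
\begin{enumerate}
\item The homogeneous spaces with a given spectrum fall into finitely many diffeomorphism types and form, up to isometry, a compact set in the $C^\infty$ topology.
\item Up to isometry, only finitely many of them are scalar. In particular, only finitely many are naturally reductive.
\item For every closed connected Riemannian manifold $X$ there is an $R$ such that any homogeneous space with the same dimension, volume and spectrum in $[0,R]$ as $X$ is isospectral to $X$.
\end{enumerate}
\end{corollary}

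Part (1) is the homogeneous case of the compactness conjecture for isospectral sets, which Osgood, Phillips and Sarnak proved for surfaces \cite{OPS}. Compactness cannot be replaced by finiteness, since Schueth \cite{Schueth} found continuous families of isospectral left-invariant metrics. Part (2) was known for symmetric spaces by Gordon and Sutton \cite{GS}, who left it open for naturally reductive left-invariant metrics on a simple group. For normal homogeneous spaces $G/H$, Yu proved that there are finitely many possible classes of $H$ when $G$ and its metric are fixed \cite{Yu}, and when $G$ is fixed and semisimple and the metric varies \cite{Yu2}.

\smallskip
\noindent{\it Notation and conventions.}
\begin{enumerate}
\item Subgroups of compact groups are closed, $H_0$ is the identity component of $H$, and Haar measures have mass one.
\item In Sections \ref{S:full} and \ref{S:proof}, $C$ denotes constants depending only on $G\subset\U(n)$, which may change from line to line.
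\item $P_N$ is the space of functions on $\U(n)$ which are polynomials of degree at most $N$ in the entries and their conjugates. It is a $G$-module under left translation, and its constituents have degree at most $N$.
\item Functions on $\widehat G$ are extended linearly to combinations of characters, so that $\sD_H(\varphi)=\int_H\varphi$.
\item $\bbC[G/H]$ is the algebra of $G$-finite functions on $G/H$.
\end{enumerate}

\section{Full subgroups and test functions}\label{S:full}

For a subgroup $M$ of $G$, write $S=[M_0,M_0]$ and let $Z$ be the identity component of the centre of $M_0$, so that $M_0=SZ$. Give the character lattice $X^*(Z)$ an $M$-invariant Euclidean norm.

\begin{definition}
A subgroup $H$ is $M$-full if $S\subset H\subset M$ and $HZ=M$. Its lattice $L_H\subset X^*(Z)$ is the annihilator of $H\cap Z$.
\end{definition}

The next lemma is a form of the finiteness of quasi-primitive subgroups used in \cite{Yu}. We include a direct proof.

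\begin{lemma}\label{L:cover}
There is a finite set $\cM$ of subgroups of $G$ such that every subgroup is conjugate to an $M$-full subgroup for some $M\in\cM$.
\end{lemma}

\begin{proof}
The subgroups of $G$ form a compact space in the Hausdorff metric. We show that every subgroup close enough to a given $M$ has a conjugate $H$ with $S\subset H\subset M$. This suffices, because $H$ is then full in $HM_0$, which is one of the finitely many open subgroups of $M$.

Suppose that $H_i\to M$ are counterexamples. By the Montgomery--Zippin theorem \cite[II.5.6]{Bredon}, after conjugating by elements tending to $1$ we have $H_i\subset M$ for large $i$. The images $\bar H_i$ of $H_i\cap M_0$ in the adjoint group $\bar S$ of $M_0$ tend to $\bar S$. Any weak limit of their Haar measures is $\bar S$-invariant. Hence $\bar H_i$ and $\bar S$ have the same invariants in $\End(\Lie\bar S)$ for large $i$. Applying this to the orthogonal projection onto $\Lie\bar H_i$, we see that $\Lie\bar H_i$ is an ideal.

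Along a subsequence, $(\bar H_i)_0$ is therefore a fixed normal subgroup $N$. The finite groups $\bar H_i/N$ tend to $\bar S/N$, and by Jordan's theorem they have abelian subgroups of bounded index. So the connected semisimple group $\bar S/N$ is abelian, hence trivial. Thus $\bar H_i=\bar S$, and taking commutators gives $S\subset H_i$, a contradiction.
\end{proof}

From now on $\cM$ is fixed and $M\in\cM$.

\begin{lemma}\label{L:lattice}
Let $H$ be $M$-full.
\begin{enumerate}
\item The lattice $L_H$ is $M$-stable. If $L\subset L_H$ is an $M$-stable subgroup with annihilator $L^\perp\subset Z$, then $HL^\perp$ is $M$-full with lattice $L$.
\item At most $C$ classes of $M$-full subgroups under $M$-conjugacy have the lattice $L_H$.
\item $L_H$ is generated by elements of length at most $C\hgt(H)$.
\item If $H'\supset H$ is $M$-full and $\nu\in L_H\setminus L_{H'}$, then $\dim P_N^H>\dim P_N^{H'}$ for some $N\le C|\nu|$.
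\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=H\cap Z$.

(1) The group $A$ is normalized by $H$ and by $Z$. The group $L^\perp$ is normal in $M$, and $HL^\perp\cap Z=AL^\perp=L^\perp$.

(2) The group $H/SA$ is a complement to the torus $Q=M_0/SA$ in $M/SA$. Up to $Q$-conjugacy such complements are classified by $H^1(M/M_0,Q)$. This group is killed by $f=|M/M_0|$, so it is a quotient of $H^1(M/M_0,Q[f])$. Its order is therefore at most $f^{f\dim Z}$.

(3) The defining equations of $H$ restrict on $Z$ to combinations of characters of length at most $C\hgt(H)$. Such a combination vanishes on $A$ exactly when its coefficients sum to zero over each coset of $L_H$. It then vanishes on $L^\perp$, where $L$ is generated by the elements of $L_H$ of length at most $2C\hgt(H)$. So $L^\perp=A$ and $L=L_H$.

(4) The formula $p(hz)=\nu(z)$, for $h\in H$ and $z\in Z$, defines a function on $M$. It is left invariant under $H$ but not under $H'$. The character $\nu$ extends to a character $\tilde\nu$ of $M_0$, and on a component $xM_0$ the function $p(g)$ is a constant multiple of $\tilde\nu(x^{-1}g)$. Now $\tilde\nu$ is a product of at most $C|\nu|$ members of a fixed basis of $\Hom(M_0,\U(1))$ and their conjugates. These characters, and the indicator functions of the components of $M$, are restrictions of fixed polynomials. So $p$ is the restriction of an element of $P_N$ with $N\le C|\nu|$. Its average over $H$ lies in $P_N^H\setminus P_N^{H'}$.
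\end{proof}

For $\lambda\in\bbZ^n$ and $g\in\U(n)$ with eigenvalues $x=(x_1,\dots,x_n)$, put $e_\lambda(g)=\sum_{w\in\mathfrak S_n}x^{w\lambda}$. By a theorem of Segal \cite[Proposition 3.2]{Segal}, the representation ring of $G$ is a finitely generated module over that of $\U(n)$. Fix irreducible characters $\chi_1=1,\chi_2,\dots,\chi_s$ which generate it.

\begin{definition}
The test functions are the class functions $\varphi_{\lambda,j}=e_\lambda\chi_j$ on $G$, indexed by the pairs $(\lambda,j)$. The size of $\varphi=\varphi_{\lambda,j}$ is $\ell(\varphi)=1+\sum_k|\lambda_k|$.
\end{definition}

The test functions span the same $\bbQ$-space as the irreducible characters. The character of $P_N$ is a combination of test functions of size at most $N+1$.

For $x\in M$, let $Z^+$ be the identity component of the centralizer of $x$ in $Z$, and put $Z^-=\{x^{-1}z^{-1}xz:z\in Z\}$. These tori depend only on the component of $x$, and $Z=Z^+Z^-$. For any class function $\varphi$, conjugation by $Z$ shows that $z\mapsto\varphi(xz)$ is invariant under $Z^-$.

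\begin{lemma}\label{L:test}
Let $\varphi$ be a test function.
\begin{enumerate}
\item It has at most $C$ irreducible constituents, each of degree at most $C\ell(\varphi)$.
\item There is a set $F_M(\varphi)\subset X^*(Z)$ of at most $C$ characters, each of length at most $C\ell(\varphi)$, with the following property. If $H\subset H'$ are $M$-full and $\sD_H(\varphi)\neq\sD_{H'}(\varphi)$, then $F_M(\varphi)$ meets $L_H\setminus L_{H'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $\varphi=e_\lambda\chi_j$ is a virtual character bounded by $n!\chi_j(1)$. The sum of the squares of its integer coefficients is therefore at most $C$. The highest weights of $\U(n)$ occurring in $e_\lambda$ lie in the convex hull of $\mathfrak S_n\lambda$, which gives the bound on degrees.

(2) For $x\in M$, diagonalize $x$ and $Z^+$ simultaneously. On $Z^+$, the function $z\mapsto\varphi(xz)$ is then a combination of the characters $\beta+\sum_k\lambda_{w(k)}\zeta_k$. Here $w\in\mathfrak S_n$, the $\zeta_k$ are the weights of $Z^+$ in $V$, and $\beta$ is a weight of $Z^+$ in $\chi_j$. A character of $Z/Z^-$ is determined by its restriction to $Z^+$ and has comparable length. Taking a union over the components of $M$, we get a set $F_M(\varphi)$, with the stated bounds, which contains the frequencies of $z\mapsto\varphi(xz)$ on $Z$ for every $x\in M$.

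If this set does not meet $L_H\setminus L_{H'}$, each of these functions has the same mean over $H\cap Z$ as over $H'\cap Z$. Integrating over $x\in H$ gives $\sD_H(\varphi)=\sD_{H'}(\varphi)$, because $H'=H(H'\cap Z)$.
\end{proof}

To bound degrees we use the periodicity of $\lambda\mapsto\sD_H(\varphi_{\lambda,j})$. A related periodicity, along strings of highest weights, underlies \cite{LM}. Call a function $u:\bbZ^n\to\bbC$ \emph{$N$-elementary} if there are a subspace $E\subset\bbR^n$ and a subgroup $\Lambda\subset E\cap\bbZ^n$ such that:
\begin{itemize}
\item $u$ is supported within distance $N$ of $E$;
\item every point of $E$ is within distance $N$ of $\Lambda$;
\item translation by any element of $\Lambda$ multiplies $u$ by a non-zero constant.
\end{itemize}

\begin{lemma}\label{L:propagate}
If $u=u_1+\dots+u_m$ is a non-zero sum of $N$-elementary functions, then $u(x)\ne0$ for some $x$ with $|x|\le12mN$.
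\end{lemma}

\begin{proof}
Let $x$ be a shortest vector with $u(x)\ne0$, and suppose $|x|>12mN$. Put $e=x/|x|$. Let $E_k,\Lambda_k$ belong to $u_k$, and let $I=\{k:\dist(x,E_k)\le|x|/2\}$. For $k\in I$, the orthogonal projection $p_k$ of $e$ to $E_k$ satisfies $\langle p_k,e\rangle\ge3/4$. Choose $v_k\in\Lambda_k$ within distance $N$ of $4Np_k$. Then $|v_k|\le5N$ and $\langle v_k,e\rangle\ge2N$. For $J\subset I$ put $v_J=\sum_{k\in J}v_k$. If $J\neq\emptyset$, then
\[|x-v_J|^2\le|x|^2-4|J|N|x|+25|J|^2N^2<|x|^2,\]
so $u(x-v_J)=0$. For $k\notin I$ and any $J$ we have $\dist(x-v_J,E_k)>|x|/2-5mN>N$, so $u_k(x-v_J)=0$.

Put $(T_kf)(y)=f(y-v_k)$, and choose $c_k$ with $(1-c_kT_k)u_k=0$. The operator $P=\prod_{k\in I}(1-c_kT_k)$ satisfies $(Pu_k)(x)=0$ for every $k$, whereas $(Pu)(x)=u(x)\neq0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{P:linear}
Let $H$ and $K$ be full in two members of $\cM$, not necessarily the same. Suppose that $L_H$ and $L_K$ are generated by elements of length at most $N$, where $N\ge1$. If $\sD_H\ne\sD_K$, then they differ on a test function of size at most $CN$.
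\end{proposition}

\begin{proof}
By Lemma \ref{L:propagate} and symmetry, it suffices to prove the following when $H$ is $M$-full. For each $j$ and each component $xM_0$, the mean of $\varphi_{\lambda,j}$ over $H\cap xM_0$ is, as a function of $\lambda$, a sum of at most $C$ functions which are $CN$-elementary.

Fix a representative $x$ of finite order $q$ and a maximal torus $T$ of the centralizer of $x$ in $S$. Diagonalize $x$, $T$ and $Z^+$ simultaneously. None of these choices depends on $H$. The Weyl integration formula for the component $xS$ (see \cite{Wendt}) states that
\[\int_S f(xs)\,ds=\int_Tf(xt)J(t)\,dt\]
for continuous $f$ invariant under conjugation by $S$. Here $J(t)$ is a constant multiple of the determinant of $1-\operatorname{Ad}(xt)$ on $\Lie S/\Lie T$, so it is a fixed trigonometric polynomial.

Put $A=H\cap Z$ and $A^+=Z^+\cap AZ^-$. These two groups have the same image in $Z/Z^-$. Write $H\cap xM_0=xz^+z^-SA$ with $z^\pm\in Z^\pm$, and put $y=xz^+$. By Weyl's formula and $Z^-$-invariance, the mean in question is
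\[\sum_{w\in\mathfrak S_n}y^{w\lambda}\int_{T\times A^+}(ta)^{w\lambda}\chi_j(yta)J(t)\,dt\,da.\]
The factor $\chi_j(yta)J(t)$ is a combination of characters $\gamma$ of $T\times Z^+$ from a fixed finite set. So it is enough to show that each function
\[u(\mu)=y^\mu\int_{T\times A^+}(ta)^\mu\gamma(t,a)\,dt\,da\]
is $CN$-elementary.

Let $\Lambda\subset\bbZ^n$ be the annihilator of $TA^+$. Its real span $E$ is the annihilator of $\Lie(TA^+)$. Translation by $\Lambda$ multiplies $u$ by non-zero constants. If $u(\mu)\ne0$, then $\mu$ restricts to $-d\gamma$ on $\Lie(TA^+)$, so $\dist(\mu,E)\le C$. It remains to show that $E$ is spanned by elements of $\Lambda$ of length at most $CN$.

For $\nu\in L_H$, the character $\sum_{k=0}^{q-1}x^k\nu$ is trivial on $A$ and on $Z^-$, and equals $q\nu$ on $Z^+$. Hence $q\nu$ is trivial on $A^+$. Since $T\cap Z^+$ is finite, the restriction map $\bbZ^n\to X^*(T\times Z^+)$ has finite cokernel, say of order $p$. So there is a fixed homomorphism $\iota:X^*(Z)\to\bbZ^n$ such that $\iota(\nu)$ is trivial on $T$ and equals $pq\nu$ on $Z^+$. Then $\Lambda$ contains $\iota(L_H)$ and the annihilator of $TZ^+$. Both are generated by elements of length at most $CN$. Their common kernel is $T\cdot\{z\in Z^+:z^{pq}\in A\}$, whose identity component lies in $TA^+$. So together they span $E$.
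\end{proof}

\begin{lemma}\label{L:distance}
Let $H\subsetneq K$ be subgroups of $G$. Then $\sD_H\ne\sD_K$. If $R$ is the least degree in which they differ, the Hausdorff distance between $H$ and $K$ lies between $1/R$ and $C/R$.
\end{lemma}

\begin{proof}
Suppose that the data agree in all degrees less than some $R\geq1$. The function $f=\dist(\cdot,H)$ is $1$-Lipschitz on the space of matrices and is left $H$-invariant. By Jackson's approximation theorem on a cube, there is a $p\in P_{R-1}$ with $|p-f|\le C/R$ on $\U(n)$. After averaging over $H$ we have $p\in P_{R-1}^H=P_{R-1}^K$. So $p$ is constant on $K$, and $f\le2C/R$ on $K$. This gives the first assertion and the upper bound.

Now let $\rho$ have degree $R$, and let $v\in V_\rho^H$ be a unit vector orthogonal to $V_\rho^K$. Since $\int_Kkv\,dk=0$, some $k\in K$ has $|kv-v|\ge1$. For every $h\in H$ we then get $1\le|kv-hv|\le R\|k-h\|$.
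\end{proof}

\section{Proof of the main theorem}\label{S:proof}

We approach a subgroup from above, each time using a smallest test function on which the current approximation differs from $d$. The point is that the process ends after a bounded number of steps.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $b$ be a positive integer. It will be chosen in Step 3, depending only on $G\subset\U(n)$.

\smallskip
{\it Step 1. Construction of $\Sigma$ and of the $K_j$.}

For each subgroup $H$ with $\sD_H\ne d$, choose a test function $\varphi_H$ of least size with $\sD_H(\varphi_H)\ne d(\varphi_H)$. Make the choice depend only on $\sD_H$.

For $M\in\cM$ put $\cH_0(M)=\{M\}$. Let $\cH_{t+1}(M)$ consist of all $M$-full subgroups whose lattice is generated by $L_H$ and the orbit $M\nu$, for some $H\in\cH_t(M)$ with $\sD_H\neq d$ and some $\nu\in F_M(\varphi_H)$. By Lemmas \ref{L:lattice}(2) and \ref{L:test}(2), the set $\cH_t(M)$ consists of at most $C^t$ classes under $M$-conjugacy. Let $\cH$ be the union of the $\cH_t(M)$ for $M\in\cM$ and $t\le b$.

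Let $K_1,\dots,K_r$ represent the classes in $\cH$ with dimension datum $d$. Let $B$ be the largest size of $\varphi_H$ for the remaining $H\in\cH$, with $B=0$ if there are none. We put into $\Sigma$:
\begin{enumerate}
\item[(a)] the constituents of $\varphi_H$, for each $H\in\cH$ with $\sD_H\ne d$;
\item[(b)] for each class of subgroups $H\in\cH$, one $\rho$ with $\deg\rho\le B$ and $\sD_H(\rho)>d(\rho)$, if there is such a $\rho$.
\end{enumerate}
By Lemma \ref{L:test}(1), both $r$ and $|\Sigma|$ are bounded in terms of $G$ and $b$.

\smallskip
{\it Step 2. A descending chain.}

Let $H$ satisfy $\sD_H=d$ on $\Sigma$. By Lemma \ref{L:cover} we may assume that $H$ is $M$-full. We construct $M$-stable lattices $0=L_0\subsetneq L_1\subsetneq\cdots\subset L_H$ such that $H^{(t)}=HL_t^\perp$ lies in $\cH_t(M)$. Note that $H^{(0)}=M$.

Suppose that $L_t$ is constructed and $t<b$. If $\sD_{H^{(t)}}=d$, we stop. In that case $H^{(t)}$ is conjugate to some $K_j$, and $S\subset H\subset H^{(t)}\subset M$ gives (1). Otherwise put $\varphi_t=\varphi_{H^{(t)}}$. By (a),
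\[\sD_H(\varphi_t)=d(\varphi_t)\ne\sD_{H^{(t)}}(\varphi_t).\]
Lemma \ref{L:test}(2) gives an element $\nu_t\in F_M(\varphi_t)$ of $L_H\setminus L_t$. Let $L_{t+1}$ be generated by $L_t$ and $M\nu_t$.

\smallskip
{\it Step 3. The chain stops.}

Suppose that $L_b$ is reached. Take $t<b$ and $\nu\in L_b\setminus L_t$. By Lemma \ref{L:lattice}(4) there is an $N\le C|\nu|$ such that the character $\pi$ of $P_N$ satisfies $\sD_{H^{(b)}}(\pi)>\sD_{H^{(t)}}(\pi)$.

Assume that $N+1<\ell(\varphi_t)$. Then $\sD_{H^{(t)}}(\pi)=d(\pi)$, by the minimality of $\varphi_t$. Since $\pi$ is a true character, $\sD_{H^{(b)}}(\rho)>d(\rho)$ for some $\rho$ of degree at most $N\le B$. By (b), the same holds for some $\rho\in\Sigma$. This is impossible, because $H\subset H^{(b)}$ gives $d(\rho)=\sD_H(\rho)\ge\sD_{H^{(b)}}(\rho)$.

Hence $\ell(\varphi_t)\le N+1\le C|\nu|$. Since $|\nu_t|\le C\ell(\varphi_t)$, there is a constant $c$, independent of $b$, $d$ and $H$, such that
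\begin{equation}\label{E:short}
\nu_t\in L_{t+1}\setminus L_t,\qquad |\nu_t|\le c\min\{|\nu|:\nu\in L_b\setminus L_t\}\qquad(0\le t<b).
\end{equation}

\begin{claim}\label{Claim}
If an increasing chain $L_0\subset\dots\subset L_b$ of Euclidean lattices satisfies \eqref{E:short}, and $L_b$ has rank $k$, then $b\le k(2ck+1)^k$.
\end{claim}

The claim is proved below. Since $k\le n$, any choice of $b>n(2cn+1)^n$ forces the construction to stop. This proves (1).

\smallskip
{\it Step 4. Degrees and distances.}

Part (3) is Lemma \ref{L:distance}. For (2), let $d=\sD_K$. Conjugation does not change the height, so we may assume that $K$ is full. By Lemma \ref{L:lattice}(3), $L_K$ is generated by elements of length at most $C\hgt(K)$.

Suppose that the lattices of the members of $\cH_t(M)$ are generated by elements of length at most $N_t$, where $N_t\geq\hgt(K)$. By Proposition \ref{P:linear}, their chosen test functions have size at most $CN_t$. By Lemma \ref{L:test}(2), we may then take $N_{t+1}=C'N_t$ for a constant $C'$. Starting from $N_0=\hgt(K)$, and recalling that $b$ is fixed, we obtain $B\le C\hgt(K)$. With Lemma \ref{L:test}(1), this gives the upper bound in (2).

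For the lower bound, let $N$ be as in (2). Let $K'\supset K$ be the subgroup fixing all $K$-invariant vectors in the representations of degree at most $N$. Then $\hgt(K')\le N$, and $\sD_{K'}=d$ on $\Sigma$. By (1), $K\subset K'\subset g^{-1}K_jg$ for some $g$ and $j$. The outer groups have the same dimension datum, so $K=K'$ by Lemma \ref{L:distance}.
\end{proof}

\begin{proof}[Proof of Claim \ref{Claim}]
Let $\mu_1\le\dots\le\mu_k$ be the successive minima of $L_b$. Let $v$ be a shortest vector of $L_b\setminus L_t$, and put $r_t=|v|$. Let $E$ be the span of the vectors of $L_b$ shorter than $r_t$, all of which lie in $L_t$, and put $j=\dim E$. If $v\notin E$, then $r_t=\mu_{j+1}$. If $v\in E$, then $\mu_j<r_t$, and $E$ has a basis of vectors of $L_t$ of length at most $\mu_j$. Reducing $v$ modulo these vectors gives $r_t\le j\mu_j/2$. So every $r_t$ lies in one of the $k$ intervals $[\mu_j,k\mu_j]$.

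The vectors $\nu_t$ with $r_t\in[\mu_j,k\mu_j]$ have length at most $ck\mu_j$. They are at least $\mu_j$ apart, because $\nu_t-\nu_{t'}\in L_b\setminus L_t$ for $t'<t$. Comparing volumes, there are at most $(2ck+1)^k$ of them.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{C:fibres} and \ref{C:Helly}]
If $\sD_H=d$, then a conjugate of $H$ lies in some $K_j$, and it equals $K_j$ by Lemma \ref{L:distance}. This gives Corollary \ref{C:fibres}. If $d$ agrees with a dimension datum on $\Sigma$, then $r\ge1$ by Theorem \ref{T:main}(1), and $d=\sD_{K_1}$. This gives Corollary \ref{C:Helly}.
\end{proof}

\section{Consequences for isospectral geometry}\label{S:cons}

To prove Theorem \ref{T:spectral} we construct an ambient Lie group from the functions of bounded energy, and apply Theorem \ref{T:main} in it. The main work is to show that these functions form a subspace which is exactly invariant under the Laplacians. For this we estimate a Schur complement, much as one estimates correctors in homogenization theory. Traces of the Laplacian on invariant subspaces were used, together with the volume, by Gordon, Schueth and Sutton \cite{GSS} to isolate bi-invariant metrics.

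We shall use the local Weyl law. Let $P$ be a differential operator of order $k$, with principal symbol $p$, on a closed Riemannian manifold $Y$ of dimension $q\geq1$. Let $f_j$ be an orthonormal basis of Laplace eigenfunctions, with eigenvalues $\lambda_j$. Then
\begin{equation}\label{E:Weyl}
\sum_{\lambda_j\le R^2}\langle Pf_j,f_j\rangle=\frac{R^{q+k}}{(2\pi)^q}\int_{\{\zeta\in T^*Y:|\zeta|\le1\}}p+o(R^{q+k}).
\end{equation}
This follows by partial summation from the case of pseudodifferential operators of order zero \cite[\S29.1]{Hormander}.

\begin{proof}[Proof of Theorem \ref{T:spectral}]
Until Step 6 we assume that $\dim X_i$ is bounded. Fix a non-principal ultrafilter on the indices. Limits are taken along it, ``almost all $i$'' refers to a set in it, and a sequence is called bounded if it is bounded on such a set.

The isometry groups of the $X_i$ have bounded dimension. So a single group $\widetilde G=S\times\U(1)^r$, with $S$ compact, connected and simply connected, acts transitively and isometrically on almost all $X_i$. In the scalar case we choose it to cover the groups of isometries given by that hypothesis.

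Let $H_i\subset\widetilde G$ be the stabilizer of a base point. Let $(\xi_{i,\alpha})_\alpha$ be a basis of an $H_i$-invariant complement to $\Lie H_i$, orthonormal for the metric of $X_i$. We regard functions on $X_i$ as right $H_i$-invariant functions on $\widetilde G$, and the $\xi_{i,\alpha}$ as left-invariant vector fields. The Laplacian and the energy are
\[\Delta_i=-\sum_\alpha\xi_{i,\alpha}^2,\qquad \cE_i(f)=\sum_\alpha\|\xi_{i,\alpha}f\|_2^2.\]
Let $F\subset\bbC[S]$ be a finite-dimensional bi-invariant subspace, and let $\nu\in\bbZ^r$ be any character of $\U(1)^r$. The $\xi_{i,\alpha}$ preserve $F\otimes\nu$. Hence, with $C_F$ depending only on $F$,
\begin{equation}\label{E:gradient}
\sup\sum_\alpha|\xi_{i,\alpha}f|^2\le C_F\,\cE_i(f)\qquad(f\in F\otimes\nu).
\end{equation}
Note also that a bounded sequence of eigenvalues of the $X_i$ is constant for almost all $i$, by the convergence of the spectra.

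\smallskip
{\it Step 1. The ambient group.}

Let $e=(e_i)$ be an element of the ultrapower of $\bbZ^r$. Let $\cA_e\subset\bbC[S]$ be the space of limits of bounded sequences $h_i$, each sequence lying in a finite-dimensional subspace, such that $h_i\otimes e_i$ is a function on $X_i$ of bounded energy. This space is invariant under left translation, and $\overline{\cA_e}=\cA_{-e}$. By \eqref{E:gradient}, $\cA_e\cA_{e'}\subset\cA_{e+e'}$. Since $\bbC[S]$ is a domain, $\Gamma=\{e:\cA_e\ne0\}$ is a torsion-free abelian group. Let $\widehat\Gamma$ be its compact connected dual, and put
\[G=S\times\widehat\Gamma,\qquad \cA=\bigoplus_{e\in\Gamma}\cA_e\otimes e\subset\bbC[G].\]
Let $K\subset G$ be the subgroup whose right translations fix $\cA$ pointwise. By the Stone--Weierstrass theorem, $\cA$ is dense in the continuous functions on $G/K$. It is left invariant, and isotypic components are finite-dimensional, so $\cA=\bbC[G/K]$.

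We show that $\Gamma$ is finitely generated. By the definition of $\Gamma$, the group $K\cap\widehat\Gamma$ is trivial. So $K$ embeds in $S$, and $\Hom(K,\U(1))$ is finitely generated. It therefore suffices to treat the subgroup $\Gamma_0\subset\Gamma$ of characters trivial on $K$.

For $e\in\Gamma_0$ we have $1\in\cA_e$. Averaging an approximating sequence over left translations by $S$ shows that $1\otimes e_i$ is a function on $X_i$ of bounded energy. It is an eigenfunction with eigenvalue $Q_i(e_i)$, where $Q_i(\nu)=\sum_\alpha|d\nu(\xi_{i,\alpha})|^2$. So $Q_i(e_i)$ equals a constant $Q(e)$ for almost all $i$. Then $Q$ is a quadratic form on $\Gamma_0$. It is positive on non-zero elements, and
\[|\{e\in\Gamma_0:Q(e)\le R\}|\le|\cS\cap[0,R]|<\infty.\]
Given a finitely generated subgroup of $\Gamma_0$, choose representing sequences for a basis. This makes $e\mapsto e_i$ a homomorphism from the subgroup to $\bbZ^r$. A quadratic form is determined by finitely many values, so for almost all $i$ this homomorphism pulls $Q_i$ back to $Q$, and is therefore injective. Hence $\Gamma_0$ has rank at most $r$. The form $Q$ is bounded on bounded subsets of $\Gamma_0\otimes\bbR$, so $\Gamma_0$ is discrete in that space, and thus finitely generated.

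So $G$ is a Lie group. Representing sequences for a basis of $\Gamma$ define homomorphisms $\psi_i:\widetilde G\to G$ which are the identity on $S$. For each $e\in\Gamma$ we have $e\circ\psi_i=e_i$ for almost all $i$. The $\psi_i$ need not be surjective.

\smallskip
{\it Step 2. Application of Theorem \ref{T:main}.}

Apply Theorem \ref{T:main} to $d=\lim\sD_{\psi_i(H_i)}$. One of the finitely many $K_j$, call it $H$, contains a conjugate of $\psi_i(H_i)$ for almost all $i$. The conjugating elements can be taken in $S$, and we absorb them by moving the base points. This translates $\cA$ on the right and conjugates $K$, but leaves $\Gamma$ and $G$ unchanged. Now $\psi_i(H_i)\subset H$. In any given finite-dimensional $G$-module, these two groups have the same invariants for almost all $i$.

Write $\xi_{i,\alpha}$ also for the images in $\Lie G$. The tensor $\sum_\alpha\xi_{i,\alpha}\otimes\xi_{i,\alpha}$ is $\psi_i(H_i)$-invariant, hence $H$-invariant for almost all $i$. So $\Delta_i$ acts on $\cB=\bbC[G/H]$. For $\rho\in\widehat G$ and almost all $i$, pull-back identifies the isotypic component $\cB_\rho$ with the $\rho\circ\psi_i$-isotypic component of the functions on $X_i$. This identification respects $\Delta_i$ and the inner products. Consequently $\cA_\rho$ is the set of limits of sequences of bounded energy in $\cB_\rho$. In particular, $H\subset K$.

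List the eigenvalues of $\Delta_i$ on $\cB_\rho$ in increasing order. Each is either constant for almost all $i$ or tends to infinity. Let $\cS_\rho$ be the multiset of the constant ones, and let $W_{i,\rho}$ be the sum of their eigenspaces. Then
\begin{equation}\label{E:low}
\lim W_{i,\rho}=\cA_\rho,\qquad \cS=\bigsqcup_{\rho\in\widehat G}\cS_\rho.
\end{equation}
The first identity restates the description of $\cA_\rho$. In the second, the inclusion $\supset$ holds because finitely many distinct $\rho$ have distinct pull-backs for almost all $i$. Conversely, the $\lambda$-eigenspace of $X_i$ has dimension independent of $i$, for large $i$. The group $S$ has finitely many representations of each dimension. So for almost all $i$ this eigenspace is a sum of a fixed number of modules $\pi\otimes e_i$ with fixed $\pi\in\widehat S$, and each such sequence $(e_i)$ lies in $\Gamma$.

\smallskip
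{\it Step 3. Choice of base points.}

Give $Y=G/K$ the metric induced by a bi-invariant metric on $G$, with Levi-Civita connection $\nabla$. Its Laplacian acts on $\cA_\rho$ by a scalar $c_\rho$. Regard the $\xi_{i,\alpha}$ as Killing fields on $Y$. Let $y_i$ minimize
\[\varepsilon_i(y)=\sum_\alpha|\xi_{i,\alpha}(y)|^2\]
over the fixed-point set $Y^H$.

The minimum is bounded. To see this, choose a vector $v$ with stabilizer $K$ in an orthogonal $G$-module. By \eqref{E:low} there are $H$-fixed vectors $v_i\to v$ with $\sum_\alpha|\xi_{i,\alpha}v_i|^2$ bounded. The nearest-point retraction onto $Gv\cong Y$ is smooth and equivariant near this orbit. It sends the $v_i$ to points of $Y^H$ at which $\varepsilon_i$ is bounded.

Put $o=\lim y_i$. For $f\in\bbC[Y]$, the functions $g\mapsto f(gy_i)$ lie in $\cB$ and have bounded energy. So $g\mapsto f(go)$ lies in $\cA$, and $K$ fixes $o$. The stabilizer of $o$ is conjugate to $K$, so it equals $K$. From now on we identify $Y$ with $G/K$ by means of $o$.

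Write $y_i=\exp(\eta_i)o$, where $\eta_i\to0$ is orthogonal to $\Lie K$. Such a small $\eta_i$ is unique, so it is fixed by $H$. Move the base point of $X_i$ by the $S$-component of $\exp(-\eta_i)$. This changes neither $\psi_i(H_i)$ nor $\cA$, and it reduces us to the case $y_i=o$.

The function $\varepsilon_i$ is $H$-invariant, so its gradient at $o$ is tangent to $Y^H$. By minimality the gradient vanishes. Since $\operatorname{grad}|\xi|^2=-2\nabla_\xi\xi$ for a Killing field $\xi$, we get $\sum_\alpha\nabla_{\xi_{i,\alpha}}\xi_{i,\alpha}=0$ at $o$.

Let $\Theta$ be the $\cA$-module of $G$-finite sections of $\Sym^2T^*Y\otimes\bbC$. For $\tau\in(\Sym^2T_oY)^H$ and $\theta\in\Theta$, define $\tau[\theta]\in\cB$ by $\tau[\theta](g)=\theta(g\tau)$. The tensors
\[\sigma_i=\sum_\alpha\xi_{i,\alpha}(o)\otimes\xi_{i,\alpha}(o)\]
are bounded and $H$-invariant. Differentiating $f(g\exp(t\xi_{i,\alpha})o)$ twice in $t$, and summing over $\alpha$, gives
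\[\Delta_if=-\sigma_i[\nabla^2f]\qquad(f\in\cA).\]
Write $\sigma_i=\bar\sigma_i+\tau_i$, where $\bar\sigma_i$ is the average of $\sigma_i$ over $K$. Let $\cC$ be the orthogonal complement of $\cA$ in $\cB$; it is an $\cA$-module. The projection onto $\cA$ is averaging over $K$ on the right. So, with respect to $\cB=\cA\oplus\cC$,
\[\Delta_i=\begin{pmatrix}A_i&B_i^*\\B_i&D_i\end{pmatrix},\qquad A_if=-\bar\sigma_i[\nabla^2f],\qquad B_if=-\tau_i[\nabla^2f].\]
A sequence of unit vectors in $\cC_\rho$ cannot have bounded energy, since its limit would lie in $\cA_\rho$. Thus on each $\cC_\rho$ the operator $D_i$ is positive definite for almost all $i$, and $D_i^{-1}\to0$.

\smallskip
{\it Step 4. We have $\tau_i=0$ for almost all $i$.}

Suppose not. We shall obtain two incompatible growth rates from the functions
\[\delta_i(\rho)=\tr(A_i|_{\cA_\rho})-t(\rho),\qquad\text{where } t(\rho)=\sum_{\lambda\in\cS_\rho}\lambda.\]
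For $u,u'$ in a fixed finite-dimensional subspace of $\cC$, put $(u,u')_i=\langle D_i^{-1}u,u'\rangle$ and $|u|_i^2=(u,u)_i$. These are defined for almost all $i$.

Fix $\rho$. By \eqref{E:low}, $W_{i,\rho}$ is the graph of a map $\phi_i:\cA_\rho\to\cC_\rho$ with $\phi_i\to0$. Its invariance under $\Delta_i$ says that
\[B_i+D_i\phi_i=\phi_iJ_i,\qquad\text{where } J_i=A_i+B_i^*\phi_i.\]
The operator $J_i$ is conjugate to $\Delta_i|_{W_{i,\rho}}$ by $1+\phi_i$. So it is bounded and has trace $t(\rho)$. From
\[D_i^{1/2}\phi_i=-D_i^{-1/2}B_i+D_i^{-1}(D_i^{1/2}\phi_i)J_i\]
we get $D_i^{1/2}\phi_i=-D_i^{-1/2}B_i+o(\|D_i^{-1/2}B_i\|)$. Therefore
\begin{equation}\label{E:Schur}
\delta_i(\rho)=-\tr(B_i^*\phi_i)=(1+o(1))\sum_f\big|\tau_i[\nabla^2f]\big|_i^2,
\end{equation}
where $f$ runs over an orthonormal basis of $\cA_\rho$.

Next fix $f\in\cA$, and let $u,u'$ vary with $i$ in a fixed finite-dimensional subspace of $\cC$. Put $w=D_i^{-1}u$ and $w'=D_i^{-1}u'$. Then $\cE_i(w)=|u|_i^2$, $\cE_i(w')=|u'|_i^2$ and $\|w'\|_2=o(|u'|_i)$. Since $\bar fw'\in\cC$, we have $(fu,u')_i=\langle\Delta_iw,\bar fw'\rangle$. The functions $\xi_{i,\alpha}f$ are uniformly bounded, because $\sigma_i$ is bounded. Integration by parts and the product rule give
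\begin{equation}\label{E:local}
(fu,u')_i=\int_Gf\sum_\alpha\xi_{i,\alpha}w\,\overline{\xi_{i,\alpha}w'}+o(|u|_i|u'|_i).
\end{equation}
Taking $u'=fu$ shows that $|fu|_i\le(\sup|f|+o(1))|u|_i$.

Choose $\theta_1,\dots,\theta_l\in\Theta$ such that $\theta=\sum_j(\theta,\theta_j)\theta_j$ for all $\theta\in\Theta$, where $(\theta,\theta_j)\in\cA$ is the pointwise inner product. Such sections are obtained by embedding the fibre at $o$, as a unitary $K$-module, in a $G$-module and projecting an orthonormal basis. Put $s_i=\sum_j|\tau_i[\theta_j]|_i^2$. This is positive, since $\tau_i\ne0$. By the last inequality, the limit
\[h(\theta,\theta')=\lim s_i^{-1}\big(\tau_i[\theta],\tau_i[\theta']\big)_i\]
is finite for all $\theta,\theta'\in\Theta$. It is a $G$-invariant positive semidefinite Hermitian form with $\sum_jh(\theta_j,\theta_j)=1$. By \eqref{E:local}, $h(f\theta,\theta')=h(\theta,\bar f\theta')$ for $f\in\cA$.

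The functional $f\mapsto h(f\theta_j,\theta_k)$ on $\cA$ is $G$-finite, so it is integration against some $a_{jk}\in\cA$. Hence
\[h(\theta,\theta)=\int_Y\beta(\theta),\qquad\text{where }\beta(\theta)=\sum_{j,k}a_{jk}(\theta,\theta_j)\overline{(\theta,\theta_k)}.\]
Since $\int_Y|f|^2\beta(\theta)=h(f\theta,f\theta)\ge0$ for all $f\in\cA$, the smooth field of forms $\beta$ is positive semidefinite. It is not zero.

The form $f\mapsto h(\nabla^2f,\nabla^2f)$ thus comes from a differential operator of order four with principal symbol $\zeta\mapsto\beta(\zeta\otimes\zeta)$. This symbol is non-negative. It is not identically zero, because the tensors $\zeta\otimes\zeta$ span each fibre. By \eqref{E:Schur}, the limit $\delta(\rho)=\lim\delta_i(\rho)/s_i$ is the trace of this form on $\cA_\rho$. So \eqref{E:Weyl} gives
\begin{equation}\label{E:growth}
\sum_{c_\rho\le R^2}\delta(\rho)\sim\kappa R^{\dim Y+4}\qquad\text{with }\kappa>0.
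\end{equation}

On the other hand, let $\cF$ be the finite-dimensional space of functions on $\widehat G$ spanned by $t$ and by the functions
\[\rho\mapsto\tr\big(\sigma[\nabla^2\,\cdot\,]\,|_{\cA_\rho}\big),\qquad\sigma\in(\Sym^2T_oY)^K.\]
The latter are $O((1+c_\rho)\dim\cA_\rho)$ by the elliptic estimate on $Y$. So is $t$, because \eqref{E:Schur} gives $0\le t(\rho)\le\lim\tr(A_i|_{\cA_\rho})$ and $\bar\sigma_i$ is bounded. Each $\delta_i/s_i$ lies in $\cF$, and a finite-dimensional space of functions is closed under pointwise limits. So $\delta\in\cF$, and the sum in \eqref{E:growth} is $O(R^{\dim Y+2})$. This is a contradiction.

\smallskip
{\it Step 5. Conclusion in bounded dimension.}

For almost all $i$, the tensor $\sigma_i$ is now $K$-invariant and $\Delta_i$ preserves $\cA$. For each $\rho$, the eigenvalues of $\Delta_i$ on $\cA_\rho$ are bounded, so by \eqref{E:low} they form $\cS_\rho$ for almost all $i$. The condition that $-\sigma[\nabla^2\,\cdot\,]$ have spectrum $\cS_\rho$ on $\cA_\rho$ is a system of polynomial equations in $\sigma\in(\Sym^2T_oY)^K$. By Hilbert's basis theorem, finitely many of these systems imply all of them. Hence, for almost all $i$, the operator $\Delta_i$ has spectrum $\cS_\rho$ on $\cA_\rho$ for every $\rho$ simultaneously. Its spectrum on $\cA$ is then $\cS$.

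Fix such an $i$. The closed subgroup $\psi_i(\widetilde G)K$ contains $S$. If it were proper, a non-trivial character of $G$ would be trivial on it. That character would lie in $\cA$ and be killed by $\Delta_i$, whereas $0$ is simple in $\cS$. So $\psi_i$ induces a surjective equivariant map $X_i\to Y$. It sends the dual metric at the base point to $\sigma_i$. Thus $\sigma_i$ is positive definite and is dual to a $G$-invariant metric $m_i$, for which the map is a Riemannian submersion. On $\cA$, the form $\cE_i$ is the Dirichlet form of $m_i$ for the normalized volume. So $\Delta_i|_\cA$ is the Laplacian of $m_i$.

By Weyl's law, the $m_i$ all have the same volume. So the bounded tensors $\sigma_i$ have a constant non-zero determinant, and a subsequence converges to a positive definite tensor. The limit satisfies the same polynomial equations, so it defines a metric $m$ with spectrum $\cS$.

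In the scalar case, $\cA_\rho$ embeds in an isotypic component of the functions on $X_i$. So $\Delta_i$ is a scalar on $\cA_\rho$, and this scalar is determined by $\cS_\rho$. The Laplacians of the $m_i$ therefore coincide, and so do the $m_i$.

\smallskip
{\it Step 6. Unbounded dimension.}

Assume now that $|\cS\cap[0,R]|=O(R^a)$. Let $G_i$ be a compact connected Lie group acting transitively and isometrically on $X_i$, chosen as in the definition in the scalar case. Fix $k$, and let $N_i$ be the kernel of the action of $G_i$ on the eigenfunctions with eigenvalue at most $k$.

The groups $G_i/N_i$ have faithful representations of bounded dimension. So the quotients $N_i\backslash X_i$ are homogeneous spaces of bounded dimension, and they are scalar if the $X_i$ are. The quotient maps are Riemannian submersions commuting with the Laplacians. Along a subsequence, the spectra of the quotients converge to a multiset $\cS^{(k)}\subset\cS$ which agrees with $\cS$ on $[0,k]$.

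By the case already proved, we can choose indices $i_1<i_2<\cdots$ and submersions as in (2) from $X_{i_k}$ onto homogeneous spaces $Y_k$ with spectrum $\cS^{(k)}$. The $Y_k$ are scalar if the $X_i$ are. Weyl's law gives $\dim Y_k\le2a$, and the spectra of the $Y_k$ converge to $\cS$. Apply the bounded case to the $Y_k$ and compose the submersions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:isospectral}]
Apply Theorem \ref{T:spectral} to a sequence of homogeneous spaces $X_i$, all with spectrum $\cS$. Since $(G/K,m_i)$ also has spectrum $\cS$, every eigenfunction of $X_i$ is pulled back from $G/K$. Eigenfunctions separate points, so the submersions are isometries. Convergence of invariant metrics is $C^\infty$ convergence. This proves (1), and it proves (2) for scalar spaces.

To finish (2), let $X$ be naturally reductive, with reductive complement $\mathfrak m$ at a point $x$. By Kostant's theorem (see \cite{DZ}), the transitive Lie algebra of Killing fields $\mathfrak m+[\mathfrak m,\mathfrak m]$ carries a non-degenerate invariant symmetric form. This form restricts to the metric on $\mathfrak m$, and makes $\mathfrak m$ orthogonal to the isotropy algebra. Up to sign, its Casimir operator equals the Laplacian at $x$, hence everywhere by invariance. The closure of the corresponding connected group of isometries is compact and commutes with the Casimir element. By Schur's lemma, $X$ is scalar.

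If (3) failed, there would be homogeneous spaces $X_i$ with the dimension and volume of $X$, not isospectral to $X$, whose spectra converge to that of $X$. The spaces $(G/K,m_i)$ of Theorem \ref{T:spectral} are isospectral to $X$, so they too have its dimension and volume. The submersions are then Riemannian coverings of degree one. So these $X_i$ are isospectral to $X$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AYY} J. An, J.-K. Yu and J. Yu, \emph{On the dimension datum of a subgroup and its application to isospectral manifolds}, J. Differential Geom. 94 (2013), 59--85.

\bibitem{Bredon} G. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{DZ} J. D'Atri and W. Ziller, \emph{Naturally reductive metrics and Einstein metrics on compact Lie groups}, Mem. Amer. Math. Soc. 18 (1979), no. 215.

\bibitem{GSS} C. Gordon, D. Schueth and C. Sutton, \emph{Spectral isolation of bi-invariant metrics on compact Lie groups}, arXiv:0710.2911.

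\bibitem{GS} C. Gordon and C. Sutton, \emph{Spectral isolation of naturally reductive metrics on simple Lie groups}, arXiv:0707.0853.

\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators IV}, Springer, 1985.

\bibitem{Larsen} M. Larsen, \emph{Rigidity in the invariant theory of compact groups}, preprint, 2002.

\bibitem{LP} M. Larsen and R. Pink, \emph{Determining representations from invariant dimensions}, Invent. Math. 102 (1990), 377--398.

\bibitem{LM} E. Lauret and R. Miatello, \emph{Strong multiplicity one theorems for locally homogeneous spaces of compact type}, arXiv:1804.08288.

\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak, \emph{Compact isospectral sets of surfaces}, J. Funct. Anal. 80 (1988), 212--234.

\bibitem{Schueth} D. Schueth, \emph{Isospectral manifolds with different local geometries}, J. Reine Angew. Math. 534 (2001), 41--94.

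\bibitem{Segal} G. Segal, \emph{The representation ring of a compact Lie group}, Publ. Math. IH\'ES 34 (1968), 113--128.

\bibitem{Wendt} R. Wendt, \emph{Weyl's character formula for non-connected Lie groups and orbital theory for twisted affine Lie algebras}, J. Funct. Anal. 180 (2001), 31--65.

\bibitem{Yu} J. Yu, \emph{A rigidity result for dimension data}, arXiv:1303.0812.

\bibitem{Yu2} J. Yu, \emph{Some new results on dimension datum}, arXiv:2008.00378.

\end{thebibliography}

\end{document}
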